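\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Bscr{\mathscr{B}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Xscr{\mathscr{X}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\N{\mathbb{N}}
\newcommand\Sph{\mathbb{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Legendrian curves in $\CP^3$]{Short proofs of the Runge and connectedness theorems for holomorphic Legendrian curves in $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alarc\'on, Forstneri\v c and L\'arusson proved that holomorphic Legendrian curves and immersions from any Riemann surface to $\CP^3$ satisfy Runge approximation with jet interpolation, and that any two Legendrian immersions of an open Riemann surface are joined by a path of such immersions. We give short proofs of both theorems from classical function theory in one variable. The approximating immersions are constructed in one step, for open and compact surfaces alike. Connectedness is obtained from finitely many linear interpolations and symplectic transformations, with no period problem, parametric approximation or exhaustion. We also recover approximation by complete injective Legendrian immersions on open surfaces without the Riemann--Hilbert method.
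\end{abstract}

\maketitle

\section{Introduction}

The holomorphic $1$-form
\begin{equation}\label{eq:alpha0}
	\alpha_0=z_0dz_1-z_1dz_0+z_2dz_3-z_3dz_2
\end{equation}
on $\C^4$ defines a complex contact structure $\xi$ on $\CP^3$. A holomorphic map from a Riemann surface to $\CP^3$ is a {\em Legendrian curve} if it is tangent to $\xi$. In 1982, R.\ Bryant \cite{Bryant} represented such curves by pairs of meromorphic functions. He also showed that the twistor projection $\CP^3\to\Sph^4$ identifies the immersed ones with superminimal surfaces of positive spin in the $4$-sphere.

A.\ Alarc\'on, F.\ Forstneri\v c and F.\ L\'arusson \cite{AFL} proved two basic theorems about these curves. The first is a Runge theorem with jet interpolation for Legendrian curves and immersions, on open and on compact Riemann surfaces \cite[Theorems 3.2 and 3.4]{AFL}. The second says that the space of Legendrian immersions of an open Riemann surface into $\CP^3$ is path connected \cite[Theorem 4.1]{AFL}. Their predecessors for curves in $\C^{2n+1}$ are due to Alarc\'on, Forstneri\v c and L\'opez \cite{AFLo} and to Forstneri\v c and L\'arusson \cite{FL}. We know of no proofs for $\CP^3$ other than those in \cite{AFL}; the later global Mergelyan theorem \cite[Corollary 1.6]{Mergelyan} takes the Runge theorem as an input. In this paper we give simpler proofs of both theorems in their full generality. No result of \cite{AFL} is used.

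In Sect.\ \ref{sec:coordinates} we recall Bryant's formula and, following \cite[Sect.\ 2]{AFL}, make a curve transverse to the hyperplane at infinity.

In Sect.\ \ref{sec:Runge} we prove the Runge theorem (Theorem \ref{th:Runge}). The idea of approximating the two functions in Bryant's formula, with conditions at the critical points of one of them, comes from \cite{AFL}. There, curves are approximated first, they are then corrected to immersions, and open surfaces are reduced to compact ones by an induction. Here a single construction covers all cases, and convergence follows from two identities in one affine chart.

Sect.\ \ref{sec:connected} contains the main new argument, which proves path connectedness (Theorem \ref{th:connected}). The proof in \cite{AFL} moves the poles of the defining functions along paths. It uses a parametric Weierstrass theorem, the parametric $\overline\partial$-equation, general position, convex integration, period dominating sprays and parametric Mergelyan approximation, inside an induction over an exhaustion. We need none of these, because we keep the poles fixed. In affine coordinates the Legendrian equation reads $dw=h\,dg-g\,dh$, and it is linear once $g$ or $h$ is fixed. (This linearity is also exploited in \cite{AFL,AFLo,FL}.) Two immersions with the same poles are joined by three linear interpolations
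\[
	(g_0,h_0)\rightsquigarrow(g_0,h)\rightsquigarrow(g_1,h)\rightsquigarrow(g_1,h_1),
\]
where $h$ is given by a formula without integrals. The interpolation parameter is complex, so its countably many bad values can be avoided. Finally, for any set of poles there is a function $g$ without zeros. A curve with this $g$ misses a hyperplane, and hence has no poles at all in other coordinates.

In Sect.\ \ref{sec:complete} we show that, on an open surface, the approximating immersions can be made complete and injective (Theorem \ref{th:complete}). In \cite[Corollaries 3.7 and 6.11]{AFL} this rests on Darboux charts \cite{AF} and the Riemann--Hilbert method \cite{AFLo}. We obtain completeness from the Runge theorem itself, by winding annuli around a Legendrian torus. Sect.\ \ref{sec:S4} records the consequences for superminimal surfaces. We do not reprove the Calabi--Yau theorems \cite[Corollary 6.7 and Theorem 7.4]{AFL}, which concern approximation up to the boundary and are independent of the two theorems above.

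\section{Legendrian curves in affine coordinates}\label{sec:coordinates}

Riemann surfaces are connected, but neighbourhoods of their subsets need not be. We denote by $\Lscr(M)$ the space of holomorphic Legendrian immersions $M\to\CP^3$ with the compact-open topology.

The group $G=\mathrm{Sp}(4,\C)$ of linear maps preserving \eqref{eq:alpha0} takes Legendrian curves to Legendrian curves. It is connected, and it acts transitively on the points and on the hyperplanes of $\CP^3$. It contains the maps
\begin{equation}\label{eq:group}
	\sigma_c(z)=(z_0,z_1,z_2+cz_3,z_3)\quad (c\in\C),\qquad \iota(z)=(z_2,z_3,z_0,z_1).
\end{equation}

Let $H=\{z_0=0\}$. A holomorphic curve not contained in $H$ has the form $[1:w:g:h]$ with $w,g,h$ meromorphic. It is Legendrian if and only if
\begin{equation}\label{eq:Leg}
	dw=h\,dg-g\,dh.
\end{equation}
With $w=2f-gh$, this equation becomes $df=h\,dg$. Thus the Legendrian curves with $g$ nonconstant are precisely the curves
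\begin{equation}\label{eq:Bryant}
	\Bscr(f,g)=[1:2f-gh:g:h],\qquad h=df/dg,
\end{equation}
where $f$ is any meromorphic function. Up to a factor of $2$ in $f$, this is Bryant's formula \cite[Theorem F]{Bryant}.

\begin{lemma}\label{lem:position}
Given finitely many nonconstant Legendrian curves, we can apply one element of $G$ to all of them so that each becomes a curve $F=[1:w:g:h]$ transverse to $H$, where $g$ is nonconstant and has a pole at every point of $F^{-1}(H)$. If the curves are already transverse to $H$, one of the maps $\sigma_c$ suffices.
\end{lemma}

\begin{proof}
By Sard's theorem almost every hyperplane is transverse to the curves, and we move such a hyperplane to $H$. At each point of the countable set $F^{-1}(H)$ one of $w,g,h$ has a pole, and then by \eqref{eq:Leg} so does one of $g,h$. Likewise, $g$ and $h$ are not both constant. Hence $g+ch$ has the required properties for all but countably many $c$.
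\end{proof}

\section{Runge approximation with jet interpolation}\label{sec:Runge}

We shall use the following combination of classical theorems.

\begin{lemma}\label{lem:classical}
Let $M$ be a Riemann surface, $K\ne M$ a compact subset, and $S\subset M$ a closed discrete subset. Let $\phi$ be meromorphic near $K\cup S$, and let $\epsilon>0$ and $n_p\in\N$ $(p\in S)$ be given. Then there is a meromorphic function $\psi$ on $M$ such that $\psi-\phi$ is holomorphic near $K\cup S$ and
\[
	|\psi-\phi|<\epsilon\ \text{ on } K,\qquad \ord_p(\psi-\phi)\ge n_p\ \text{ for } p\in S.
\]
If $M$ is open and $K=\varnothing$, then $\psi$ can be chosen holomorphic on $M\setminus S$.
\end{lemma}

\begin{proof}
For compact $M$ this is Royden's theorem \cite[Theorem 10]{Royden} for the compact set $K\cup S$.

Let $M$ be open, and add to $S$ the poles of $\phi$ in $K$. The theorems of Weierstrass and Mittag-Leffler \cite[Sect.\ 26]{Forster} give a holomorphic function $b$ on $M$ with divisor $\sum n_p\,p$, and a meromorphic function $a$ on $M$, holomorphic off $S$, such that $\phi/b-a$ is holomorphic near $K\cup S$. By the Runge theorem of Behnke and Stein \cite{BS} (see also \cite[Sect.\ 2]{FFW}), a function holomorphic near $K$ is a uniform limit on $K$ of meromorphic functions on $M$ whose poles lie in any given subset of $M\setminus K$ meeting all its components. So we can approximate $\phi/b-a$ on $K$ by a meromorphic function $c$ without poles in $K\cup S$. If $K=\varnothing$, take $c=0$. Put $\psi=b(a+c)$.
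\end{proof}

The next lemma is a variant of the observations preceding \cite[Theorem 3.4]{AFL}.

\begin{lemma}\label{lem:immersion}
Let $f,g$ be meromorphic near a point $p$, with $g$ nonconstant. If $\ord_p dg=0$, or if $\ord_p f=\ord_p dg+2$, then $\Bscr(f,g)$ is an immersion at $p$.
\end{lemma}

\begin{proof}
Adding a constant to $g$ changes $\Bscr(f,g)$ by a projective transformation. So we may assume that $g=\zeta^m$, $m\neq0$, in a coordinate $\zeta$ centred at $p$. The claim is clear if $m=1$ and $f$ is holomorphic. Otherwise $f=a\zeta^k+\cdots$ with $a\ne0$, and
\[
	\Bscr(f,g)=\Bigl[1:\bigl(2-\tfrac km\bigr)a\zeta^k+\cdots:\zeta^m:\tfrac km a\zeta^{k-m}+\cdots\Bigr].
\]
If $m=1$ and $k<0$, consider $z_1/z_3$. If $m>1$ and $k=m+1$, consider $z_3/z_0$. If $m<0$ and $k=m+1$, consider $z_1/z_2$. In each case the denominator is the component of lowest order, and the quotient has a simple zero at $p$.
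\end{proof}

\begin{theorem}\label{th:Runge}
Let $K$ be a compact set in an open or compact Riemann surface $M$, let $E\subset K$ be finite, and let $s\in\N$. Any holomorphic Legendrian map $\Phi$ from a neighbourhood of $K$ to $\CP^3$ is a uniform limit on $K$ of Legendrian curves $M\to\CP^3$ having the same $s$-jets as $\Phi$ on $E$. If $\Phi$ is an immersion, these curves can be chosen to be immersions.
\end{theorem}

\begin{proof}
{\em Step 1: Preparation.} The case $K=M$ is trivial. If $K=\varnothing$, replace $K$ by a point and $\Phi$ by $[1:0:\zeta:0]$, where $\zeta$ is a local coordinate. We may then assume that $\Phi$ is defined on an open set $U\neq M$ with finitely many components, each of them an open Riemann surface.

Suppose that $\Phi$ is constant on a component, with value $A[1:0:0:0]$ for some $A\in G$. Replace it there by $A[1:0:\epsilon\chi:0]$, where $\epsilon\ne0$ is small and $\chi$ is a nonconstant holomorphic function vanishing to order greater than $s$ at the points of $E$ in that component. By Lemma \ref{lem:position} we may now assume that
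\[
	\Phi=\Bscr(f,g)=[1:w:g:h],
\]
with $g$ nonconstant on every component of $U$. Let $B\subset K$ be the finite set consisting of $E$, the poles of $f$ in $K$, and the zeros and poles of $dg$ in $K$. Shrink $U$ so that $f$ and $g$ are holomorphic and $dg$ has no zeros on $U\setminus B$. Write $D=d/dg$.

Call a sequence $(a_n)$ of meromorphic functions on an open set $W$, $B\subset W\subset U$, {\em null} if $a_n\to0$ uniformly on compact subsets of $W$ and $\ord_p a_n\to\infty$ for every $p\in B$. If $(a_n)$ and $(b_n)$ are null, then so are
\begin{equation}\label{eq:null}
	a_n\pm b_n,\qquad a_nb_n,\qquad \frac{a_n}{1+b_n},\qquad Da_n,\qquad ga_n,\qquad ha_n .
\end{equation}
This is clear for the first three. The last three tend to zero locally uniformly on $W\setminus B$, and their orders at the points of $B$ tend to infinity. So they are eventually holomorphic near $B$, and the maximum principle gives convergence there too.

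\smallskip\noindent
{\em Step 2: Construction.} Choose open sets $K\subset V\Subset W\Subset U$. By Lemma \ref{lem:classical} there are meromorphic functions $g_n$ on $M$ such that $b_n=g_n-g$ is null on $W$. We have $dg_n=(1+Db_n)\,dg$. Discarding finitely many terms, we may therefore assume that $g_n$ is nonconstant and that all zeros and poles of $dg_n$ in $\overline V$ lie in $B$. Its remaining zeros and poles form a closed discrete subset $S_n$ of $M$, disjoint from $\overline V$.

By Lemma \ref{lem:classical} again, there are meromorphic functions $f_n$ on $M$ such that $a_n=f_n-f$ is null on $V$ and
\[
	\ord_p f_n=\ord_p dg_n+2\quad\text{for all } p\in S_n.
\]
Let $F_n=\Bscr(f_n,g_n)=[1:w_n:g_n:h_n]$. By Lemma \ref{lem:immersion}, the Legendrian curve $F_n$ is an immersion on $M\setminus B$.

\smallskip\noindent
{\em Step 3: Convergence.} By \eqref{eq:null}, the sequences
\[
	c_n:=h_n-h=\frac{Da_n-hDb_n}{1+Db_n},\qquad w_n-w=2a_n-gc_n-hb_n-b_nc_n
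\]
are null on $V$. Given $p\in V$ and a coordinate $\zeta$ centred at $p$, choose $\nu\ge0$ such that $\zeta^\nu(1,w,g,h)$ is holomorphic and nonzero at $p$. The lifts $\zeta^\nu(1,w_n,g_n,h_n)$ of $F_n$ converge to this lift of $\Phi$ uniformly near $p$. If $p\in B$, they agree with it at $p$ to an order tending to infinity. Hence $F_n\to\Phi$ uniformly on $K$, and for large $n$ the maps $F_n$ and $\Phi$ have the same $s$-jets on $B$. As $s\ge1$, if $\Phi$ is an immersion then $F_n$ is an immersion at the points of $B$ as well.
\end{proof}

\section{Path connectedness of the space of Legendrian immersions}\label{sec:connected}

\begin{theorem}\label{th:connected}
For every open Riemann surface $M$, the space $\Lscr(M)$ is path connected.
\end{theorem}

From Sect.\ \ref{sec:Runge} we need only the case $K=\varnothing$ of Lemma \ref{lem:classical}, that is, the theorems of Weierstrass and Mittag-Leffler.

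For a closed discrete set $P\subset M$, possibly empty, let
\[
	\Lscr_P=\{F\in\Lscr(M): F \text{ is transverse to } H \text{ and } F^{-1}(H)=P\}.
\]
Fix a nonconstant holomorphic function $u$ on $M$ with simple zeros on $P$ and no other zeros. Let $\Oscr_P=u^{-1}\Oscr(M)$, the space of functions with at most simple poles on $P$ and no other poles. Call $g\in\Oscr_P$ {\em admissible} if it is nonconstant and has a pole at every point of $P$. For $p\in M$, define a linear map $\lambda_p$ on $\Oscr_P$ by
\[
	\lambda_p(v)=(uv)(p)\ \text{ if } p\in P,\qquad \lambda_p(v)=dv_p\ \text{ if } p\notin P.
\]
If $v$ is nonconstant, then $\lambda_p(v)=0$ for only countably many $p$.

The space $\Lscr_P$ consists precisely of the curves $[1:w:g:h]$ for which $w,g,h\in\Oscr_P$ satisfy \eqref{eq:Leg} and
\begin{equation}\label{eq:regular}
	(\lambda_p(g),\lambda_p(h))\ne(0,0)\quad\text{for all } p\in M.
\end{equation}
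Indeed, a curve meets $H$ transversely and exactly on $P$ if and only if $(u,uw,ug,uh)$ is holomorphic and nowhere zero, and it is then an immersion at the points of $P$. By \eqref{eq:Leg}, $w$ is holomorphic wherever $g$ and $h$ are, so nonvanishing at $p\in P$ amounts to \eqref{eq:regular}. At $p\notin P$, \eqref{eq:Leg} shows that $dw_p=0$ if $dg_p=dh_p=0$, so \eqref{eq:regular} says that the curve is an immersion at $p$.

\begin{lemma}\label{lem:linear}
Two curves in $\Lscr_P$ with the same nonconstant component $g$, or with the same nonconstant component $h$, are joined by a path in $\Lscr_P$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so let the curves be $[1:w_j:g:h_j]$, $j=0,1$. For $t\in\C$ put
\[
	w_t=(1-t)w_0+tw_1,\qquad h_t=(1-t)h_0+th_1.
\]
Then $(w_t,g,h_t)$ satisfies \eqref{eq:Leg}. Condition \eqref{eq:regular} can fail only at the countably many points $p$ where $\lambda_p(g)=0$. At each of them, $\lambda_p(h_t)$ is an affine function of $t$ which is nonzero at $t=0$ and $t=1$, so it vanishes for at most one $t$. The complement of a countable set in $\C$ is path connected, so some path from $0$ to $1$ avoids all these values. Along it, $(u,uw_t,ug,uh_t)$ is a continuous family of holomorphic maps $M\to\C^4\setminus\{0\}$, which defines the required path in $\Lscr_P$.
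\end{proof}

\begin{lemma}\label{lem:common}
For any admissible $g_0,g_1\in\Oscr_P$, there are curves $[1:w_0:g_0:h]$ and $[1:w_1:g_1:h]$ in $\Lscr_P$ with the same nonconstant component $h$.
\end{lemma}

\begin{proof}
It suffices to find a nonconstant $h\in\Oscr(M)$ such that
\begin{enumerate}[\rm (a)]
\item $h\,dg_j=df_j$ for some meromorphic functions $f_0,f_1$ on $M$,
\item $h$ vanishes to order at least $2$ on $P$, and
\item $dh\neq0$ at every zero of $dg_0$ or $dg_1$.
\end{enumerate}
Indeed, by (b) the functions $f_j$ and $w_j=2f_j-g_jh$ are then holomorphic. Condition (a) gives \eqref{eq:Leg}, while (c) and admissibility give \eqref{eq:regular}.

Put $r=dg_1/dg_0$. If $r$ is constant, the conditions (a) and (c) for $g_1$ follow from those for $g_0$, and we replace $g_1$ by $g_0^2$ in the rest of the proof. So assume that $r$ is nonconstant. For a meromorphic function $k$, set
\begin{equation}\label{eq:Legendre}
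	f_0=\frac{dk}{dr},\qquad f_1=rf_0-k,\qquad Tk=\frac{df_0}{dg_0}.
\end{equation}
Then $df_1=r\,df_0$, so $h=Tk$ satisfies (a) for every meromorphic $k$ on $M$.

Let $S$ be the closed discrete set consisting of $P$, the zeros of $dg_0$, $dg_1$ and $dr$, and one more point outside $P$. The linear differential operator $T$ has meromorphic coefficients, which are holomorphic off $S$. We choose a meromorphic germ $k_p$ at each $p\in S$. For $p\in P$, let $k_p=0$. For $p\in S\setminus P$, take a coordinate $\zeta$ centred at $p$ and local holomorphic primitives $\phi_j$ of $\zeta\,dg_j$, and let $k_p=r\phi_0-\phi_1$. Then $dk_p=\phi_0\,dr$, so $Tk_p=\zeta$.

By Lemma \ref{lem:classical} there is a meromorphic function $k$ on $M$, holomorphic off $S$, which agrees with $k_p$ at each $p\in S$ to such a high order that $\ord_pT(k-k_p)\ge2$. Then $h=Tk$ is holomorphic on $M$, satisfies (b), and has a simple zero at each point of the nonempty set $S\setminus P$. Hence it is nonconstant and satisfies (c).
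\end{proof}

\begin{proof}[Proof of Theorem \ref{th:connected}]
We first show that each $\Lscr_P$ is path connected. Take two curves in $\Lscr_P$, with last components $(g_0,h_0)$ and $(g_1,h_1)$. The maps $\sigma_c$ preserve $\Lscr_P$ and form a connected group, so by Lemma \ref{lem:position} we may assume that $g_0$ and $g_1$ are admissible. Lemma \ref{lem:common} gives curves in $\Lscr_P$ with last components $(g_0,h)$ and $(g_1,h)$. Three applications of Lemma \ref{lem:linear} now give paths
\[
	(g_0,h_0)\rightsquigarrow(g_0,h)\rightsquigarrow(g_1,h)\rightsquigarrow(g_1,h_1).
\]

Let $F\in\Lscr(M)$. Since $G$ is connected, Lemma \ref{lem:position} joins $F$ to a curve in some $\Lscr_P$. The function $1/u$ is admissible, so by Lemma \ref{lem:common} this $\Lscr_P$ contains a curve
\[
	F'=[1:w:1/u:h]=[u:uw:1:uh].
\]
Using connectedness of $G$ once more, we join $F'$ to $\iota\circ F'=[1:uh:u:uw]$; see \eqref{eq:group}. This curve misses $H$. Thus every element of $\Lscr(M)$ is joined to the path connected set $\Lscr_\varnothing$.
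\end{proof}

\begin{remark}
The first two formulas in \eqref{eq:Legendre} are the classical solution of $df_1=r\,df_0$ by the Legendre transformation. They make both forms $h\,dg_j$ exact at once, and this is why the homology of $M$ never enters the proof.
\end{remark}

\section{Complete and injective immersions}\label{sec:complete}

In this section $M$ is open. Let $ds$ be the Fubini--Study length element on $\CP^3$. For $F\in\Lscr(M)$, let $\dist_F$ be the distance function of $F^*ds$ on $M$. The immersion $F$ is {\em complete} if this distance is complete. As $\CP^3$ is compact, any other Riemannian metric gives the same notion.

\begin{theorem}\label{th:complete}
Let $M$ be an open Riemann surface.
\begin{enumerate}[\rm (i)]
\item The approximating immersions in Theorem \ref{th:Runge} can be chosen complete.
\item The complete injective immersions form a dense subset of $\Lscr(M)$. In particular, such immersions exist.
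\end{enumerate}
\end{theorem}

We use the Baire category theorem, as Alarc\'on and L\'opez \cite{AL} did for minimal surfaces. The use of Runge approximation to lengthen divergent paths goes back to Jorge and Xavier \cite{JX}.

Let $\Xscr\subset\Lscr(M)$ be the set of immersions with prescribed $s$-jets on a finite, possibly empty, set $E$. The Legendrian curves with these jets form a closed subset of the completely metrisable space of continuous maps $M\to\CP^3$. The immersions among them form a $G_\delta$ subset, so $\Xscr$ is a Baire space. Fix a point $p_0\in M$.

\begin{lemma}\label{lem:long}
For each $j\in\N$, the set of $F\in\Xscr$ such that $\dist_F(p_0,M\setminus L)>j$ for some compact $L\subset M$ is open and dense in $\Xscr$.
\end{lemma}

\begin{proof}
The set is open, since $F_n\to F$ implies $F_n^*ds/F^*ds\to1$ uniformly on $L$.

By Theorem \ref{th:Runge}, the torus $\C^*/(\zeta\sim2\zeta)$ has a Legendrian immersion into $\CP^3$. By compactness, its lift $\tau:\C^*\to\CP^3$ satisfies $\tau^*ds\ge2c\,|d\zeta/\zeta|$ for some $c>0$.

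Let $F\in\Xscr$, and let $K\subset M$ be a compact set containing $E$ and $p_0$. Choose a smoothly bounded compact domain $L$ with $K$ in its interior, and pairwise disjoint closed collars in $L\setminus K$ of its boundary curves. Map the interior of the $i$-th collar conformally onto a round annulus centred at $0$ by a function $\zeta_i$. Choose in it a compact subannulus $A_i=\{r_i\le|\zeta_i|\le R_i\}$ with $r_i<R_i$. Every path from $p_0$ to $M\setminus L$ crosses some $A_i$ from one boundary circle to the other.

Take $N\in\N$ with $cN\log(R_i/r_i)>j$ for all $i$. Define a Legendrian immersion $\Phi$ to be $F$ near $K$ and $\tau(\zeta_i^N)$ near $A_i$. Then $\Phi^*ds\ge2cN|d\zeta_i/\zeta_i|$ on $A_i$. Apply Theorem \ref{th:Runge} on a compact neighbourhood of $K\cup\bigcup_iA_i$. We obtain $F'\in\Xscr$, as close to $F$ on $K$ as we wish, with $(F')^*ds\ge cN|d\zeta_i/\zeta_i|$ on each $A_i$. Hence $\dist_{F'}(p_0,M\setminus L)>j$.
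\end{proof}

For injectivity we use the standard transversality argument (compare \cite[Lemma 4.4]{AFLo}), which here is linear in the parameters.

\begin{lemma}\label{lem:injective}
For each compact $L\subset M$, the set of $F\in\Lscr(M)$ which are injective on $L$ is open and dense in $\Lscr(M)$.
\end{lemma}

\begin{proof}
Let $F\in\Lscr(M)$. Since $F$ is an immersion, there is an open neighbourhood $\Omega$ of the diagonal in $L\times L$ such that every holomorphic map close to $F$ separates all pairs $(p,q)\in\Omega$ with $p\ne q$. Openness follows, as $(L\times L)\setminus\Omega$ is compact.

For density, we may assume by Lemma \ref{lem:position} that $F=[1:w:g:h]\in\Lscr_P$ with $g$ admissible. Group its homogeneous coordinates into holomorphic maps
\[
	x=(z_0,z_2)=(u,ug),\qquad y=(z_1,z_3)=(uw,uh).
\]
The map $x$ has no zeros. Let $Y$ be the vector space of holomorphic maps $\eta:M\to\C^2$ with $x\cdot d\eta=\eta\cdot dx$, the product being complex bilinear. For $\eta\in Y$, the pair $(x,y+\eta)$ defines a Legendrian curve $F_\eta$.

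Given $p\neq q$, some $\eta\in Y$ vanishes at $q$ and has any prescribed value at $p$. Indeed, by \eqref{eq:Bryant} the equation defining $Y$ is solved by $\eta_k=u\,(2k-g\,dk/dg,\ dk/dg)$ for every meromorphic $k$. For $k=a+bg+cg^2$ with $a,b,c\in\C$ we get
\[
	\eta_k=\begin{pmatrix}2a&b\\ b&2c\end{pmatrix}x,
\]
which is holomorphic and can take any value at $p$. By Lemma \ref{lem:classical}, choose $k$ to agree with such a polynomial to high order at $p$, to vanish to high order at $q$ and at all zeros and poles of $dg$ other than $p$, and to be holomorphic elsewhere. Then $\eta_k$ lies in $Y$ and has the required values.

The pairs $p\ne q$ with $g(p)=g(q)\in\CP^1$ form an analytic set $\Sigma$ of dimension at most $1$ in the complement of the diagonal of $M\times M$. On $\Sigma$ we have $x(p)=\mu(p,q)x(q)$ with $\mu$ holomorphic, and we put $\delta\eta(p,q)=\eta(p)-\mu(p,q)\eta(q)$. The double points of $F_\eta$ are exactly the zeros of $\delta y+\delta\eta$ in $\Sigma$.

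By the previous observation and compactness, there are $\eta_1,\dots,\eta_n\in Y$ such that the vectors $\delta\eta_i$ span $\C^2$ at every point of an open subset $\Sigma'$ of $\Sigma$ containing $\Sigma\cap((L\times L)\setminus\Omega)$. The equation $\delta y+\sum t_i\,\delta\eta_i=0$ then defines an analytic subset of $\Sigma'\times\C^n$ of dimension at most $n-1$, whose projection to $\C^n$ has measure zero. By \eqref{eq:regular}, the curve $F_{\sum t_i\eta_i}$ is an immersion for $t$ outside countably many affine hyperplanes. So for almost every small $t$ it lies in $\Lscr(M)$ and is injective on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complete}]
An immersion lying in the sets of Lemma \ref{lem:long} for all $j$ is complete. By Baire's theorem such immersions are dense in $\Xscr$, which gives (i). For (ii), take $E=\varnothing$ and also intersect the sets of Lemma \ref{lem:injective} over a sequence of compact sets exhausting $M$. The space $\Lscr(M)$ is nonempty by Theorem \ref{th:Runge}.
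\end{proof}

\section{Consequences for superminimal surfaces in $\Sph^4$}\label{sec:S4}

Let $\pi:\CP^3\to\Sph^4$ be the twistor projection. Bryant \cite[Theorems A, B, B$'$, D]{Bryant} proved that $F\mapsto\pi\circ F$ is a bijection from $\Lscr(M)$ onto the space of conformal superminimal immersions $M\to\Sph^4$ of positive spin. He also proved that, with suitably normalised metrics, $d\pi$ is an isometry on $\xi$. We thus recover \cite[Corollaries 7.2 and 7.6]{AFL}.

\begin{corollary}
Let $M$ be a Riemann surface and $K\subset M$ a compact set.
\begin{enumerate}[\rm (i)]
\item Any conformal superminimal immersion of positive spin from a neighbourhood of $K$ to $\Sph^4$ is a uniform limit on $K$ of complete immersions $M\to\Sph^4$ of the same kind, with jet interpolation on any finite subset of $K$.
\item If $M$ is open, the space of conformal superminimal immersions $M\to\Sph^4$ of positive spin is path connected.
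\end{enumerate}
The same statements hold for negative spin.
\end{corollary}

\begin{proof}
For (i), lift the immersion to $\CP^3$, apply Theorem \ref{th:Runge} and, if $M$ is open, Theorem \ref{th:complete}, and compose with $\pi$. The space in (ii) is a continuous image of $\Lscr(M)$, which is path connected by Theorem \ref{th:connected}. The antipodal map of $\Sph^4$ is an isometry which reverses the spin.
\end{proof}

\end{document}
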